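\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Fr}{\operatorname{Fr}}

\begin{document}

\title{Continua whose cones embed in three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a continuum embeds in the $2$-sphere whenever its cone embeds in $\R^3$. This was known for circle-like continua by a result of Bennett and Transue, and for locally connected continua by a result of Rosicki.

We also show that the product of a continuum with an interval embeds in a $3$-manifold if and only if the continuum embeds in a closed surface. Neither result assumes that the continuum is locally connected or that the embedding is tame.
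\end{abstract}

\tableofcontents

\section{Introduction}

How the embeddability of a space is related to that of its cone, or of its product with an interval, is an old theme in geometric topology. If $X$ lies in the sphere $S^n$, then the cone over $X$ lies in $\R^{n+1}$. The converse fails for every $n\ge 3$, even for locally connected continua~\cite{R93}. The case $n=2$ is the following question.
\begin{quote}
\emph{If the cone over a continuum $X$ embeds in $\R^3$, does $X$ embed in $S^2$?}
\end{quote}

In 1969 Bennett and Transue~\cite{BT69} gave an affirmative answer for circle-like continua. Rosicki~\cite{R93} did so in 1993 for Peano continua, i.e., for locally connected ones. Repov\v{s}, Rosicki, Zastrow and \v{Z}eljko~\cite{RRZZ08} extended his theorem to $k$-fold cones over Peano continua in $\R^{k+2}$. For products, Cauty~\cite{C85} proved that a Peano continuum $X$ is locally planar if $X\times[0,1]^k$ embeds in a $(k+2)$-manifold. To the best of our knowledge, both the question above and its version for products have remained open for arbitrary continua.

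The locally connected case is accessible because of the theorem of Claytor~\cite{C34,C37}, by which there are only four obstructions to embedding a Peano continuum in $S^2$. It is then enough to treat the cones over these four spaces. No such list is available for general continua. The van Kampen obstruction is no substitute, since it vanishes for the non-planar $3$-adic solenoid~\cite{S98,MS06}. Nor can we simply intersect the cone with a small sphere around its vertex. The sphere may cut the cone in a heavily folded set which is not a copy of $X$.

In this paper we answer the question in the affirmative for all continua. We use the embedding of the cone to enlarge $X$ to a Peano continuum, and we show by counting intersections modulo two that the enlarged continuum contains none of Claytor's obstructions.

\subsection{Results}

The definitions are in Section~\ref{sec:notation}. Our main result is the following.

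\begin{theorem}\label{thm:cone}
The cone over a continuum $X$ embeds in $\R^3$ if and only if $X$ embeds in $S^2$. The same holds with $\R^3$ replaced by ``some $3$-manifold''.
\end{theorem}

The proof also gives the analogous statement for products.

\begin{theorem}\label{thm:product}
Let $X$ be a continuum. The product $X\times[0,1]$ embeds in some $3$-manifold if and only if $X$ embeds in some closed surface.
\end{theorem}

The ``if'' parts are obvious. We derive both ``only if'' parts from one statement.

\begin{theorem}\label{thm:main}
Let $X$ be a continuum such that $X\times[0,1]$ is embedded in a PL $3$-manifold $N$ without boundary. Let $B\subset N$ be a compact PL $3$-submanifold which contains $X\times\{0\}$ in its interior and misses $X\times\{1\}$. Then $X$ embeds in a closed surface. If $\partial B$ is a $2$-sphere, then $X$ embeds in $S^2$.
\end{theorem}

Consequences for suspensions and for tree-like continua are given in Section~\ref{sec:corollaries}.

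\paragraph{Outline of the proof.}
The essential case is $\dim X=1$. We choose disjoint zero-dimensional separators $F_1,F_2,\ldots$ of $X$. For every $F_j$ we take level curves on $\partial B$ that meet $X\times[0,1]$ only over $F_j$. Their gaps, which we call \emph{chords}, bridge the spaces between the strands of $X$. Attaching all the chords to $X$ would make it locally connected. It could also destroy planarity, because folds can make two chords cross.

We therefore extend every chord to a \emph{wall} running alongside the product. Two walls that cross can be cut and pasted into a wall joining an end of one to an end of the other. This lets us merge crossing chords into stars that do not cross (Section~\ref{sec:walls}). The stars remain small because $F_j$ is totally disconnected. Attaching them to $X$ yields a locally connected space $X^*$ (Section~\ref{sec:enlarge}). A Kuratowski graph in $X^*$ would have a drawing on $\partial B$ that violates the Hanani--Tutte theorem (Section~\ref{sec:obstructions}).

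Reducing the problem to Claytor's four spaces is the strategy of the earlier work on Peano continua~\cite{R93,RRZZ08}. The new ingredient is the construction of $X^*$.

\section{Preliminaries}

\subsection{Notation}\label{sec:notation}

\paragraph{Continua.}
A \emph{continuum} is a compact connected metric space with more than one point. A \emph{curve} is a one-dimensional continuum. The \emph{cone} over $X$ is $X\times[0,1]$ with $X\times\{0\}$ collapsed to a point. A sequence of sets is \emph{null} if their diameters tend to zero. We use standard facts on continua~\cite{K68,N92} and on dimension~\cite{E78}. Every $3$-manifold has a PL structure~\cite{M77}.

\paragraph{Chains.}
All chains and (co)homology groups have coefficients in $\Z_2$. Chains in manifolds are PL, and they are finite unless we call them locally finite. A $0$-chain is \emph{odd} if it has an odd number of points. The intersection number modulo two is denoted by a dot. We write $H^*_c$ for \v{C}ech cohomology with compact supports.

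\paragraph{Kuratowski graphs and Claytor curves.}
A \emph{Kuratowski graph} is a space homeomorphic to $K_5$ or $K_{3,3}$. Two of its edges are \emph{independent} if they have no common vertex.

Let $ab$ be an edge of a Kuratowski graph, let $a'$ be an interior point of $ab$, and delete the open arc between $a$ and $a'$. Take a null sequence $G_1,G_2,\ldots$ of copies of the resulting graph, the \emph{blocks}, with marked points $a_m,a_m'\in G_m$. Identify $a_m'$ with $a_{m+1}$, and let the blocks converge to a new point $x$. Finally, attach an arc by one of its ends at $x$. The two spaces obtained in this way are the \emph{Claytor curves}.

\subsection{Planarity criteria}

We rely on the following two results.

\begin{theorem}[Claytor~\cite{C34,C37}]\label{thm:claytor}
A Peano continuum embeds in $S^2$ if and only if it contains no Kuratowski graph and no Claytor curve.
\end{theorem}

\begin{theorem}[Bajguz~\cite{B01}]\label{thm:bajguz}
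If every point of a Peano continuum has a neighborhood that embeds in the plane, then the continuum embeds in a closed surface.
\end{theorem}

Theorem~\ref{thm:bajguz} corrects a contrary claim in~\cite{B66}. It is not needed for Theorem~\ref{thm:cone}.

We also need the parity argument of van Kampen, Hanani and Tutte~\cite{vK33,H34,T70} in a homological form, cf.~\cite{GPPTW17}. We include the short proof.

\begin{lemma}\label{lem:HT}
Assign an odd $0$-chain $p(w)$ in $S^2$ to every vertex $w$ of a Kuratowski graph. Assign to every edge $e=ww'$ a $1$-chain $d(e)$ with $\partial d(e)=p(w)+p(w')$. If these chains are in general position, then
\[
\sum_{\{e,e'\}\ \mathrm{independent}} d(e)\cdot d(e')=1 .
\]
\end{lemma}

\begin{proof}
The edges independent of a given edge $e$ form a cycle, and two cycles in $S^2$ have intersection number zero. Hence, adding a cycle to $d(e)$ does not change the sum.

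For a vertex $w$ and an edge $e'$, the number of edges at $w$ that are independent of $e'$ is $0$ or $2$. Hence, the sum does not change if we add a $1$-chain $c$ to $d(e)$ for all $e$ at $w$, and add $\partial c$ to $p(w)$. These two operations turn the given chains into the usual drawing with one crossing.
\end{proof}

\subsection{The complement of the product}\label{sec:complement}

From here to the end of Section~\ref{sec:obstructions} we are in the situation of Theorem~\ref{thm:main}, and \emph{$X$ is a curve}. We put
\[
A=X\times[0,1]\subset N,\qquad \Sigma=\partial B,\qquad Y=\Sigma\cap A,
\]
and let $\pi:A\to X$ be the projection. Since $\dim A\le2$, the set $A$ is nowhere dense in $N$. We fix a metric on $N$. The distance of $x,y\in X$ is defined as $\max_t\dist((x,t),(y,t))$.

Choose $0<t_0<s_0<s_1<t_1<1$ so that $X\times[0,s_0]\subset\Int B$ and $X\times[s_1,1]$ misses $B$. Let $I=[t_0,t_1]$ and $J=(s_0,s_1)$. Thus, $Y\subset X\times J$. For $C\subset X$ we write
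\[
\rho_C=C\times I,\qquad Y_C=\Sigma\cap\rho_C ,
\]
and we abbreviate $\rho_{\{x\}}$ and $Y_{\{x\}}$ to $\rho_x$ and $Y_x$. Chains in $N$ are taken in general position with respect to $\Sigma$. The \emph{trace} of a chain is its intersection with $\Sigma$. A path from $\Int B$ to $N\setminus B$ has an odd trace.

The first lemma says that, homologically, the complement of $A$ inherits the product structure of $A$.

\begin{lemma}\label{lem:channel}
Let $F\subset X$ be compact and totally disconnected. Let $I'\subset I''\subset(0,1)$ be compact intervals, where $I'$ may be a point. Let $U$ and $U'$ be neighborhoods in $N$ of $F\times I''$ and $F\times I'$, respectively. Then these two sets have neighborhoods $V$ and $V'$, respectively, such that
\begin{enumerate}[(a)]
\item every $1$-cycle in $V\setminus A$ bounds in $U\setminus A$;
\item every point of $V\setminus A$ is joined to a point of $U'$ by a path in $U\setminus A$;
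\item two points of $V'\setminus A$ that are joined by a path in $V\setminus A$ are also joined by a path in $U'\setminus A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an open set $W\subset N$, Poincar\'e duality turns the cohomology sequence of $(W,W\cap A)$ into an exact sequence
\[
H^1_c(W\cap A)\to H_1(W\setminus A)\to H_1(W)\to H^2_c(W\cap A)\to H_0(W\setminus A)\to H_0(W),
\]
which is natural with respect to inclusions.

Call $W$ a \emph{box over $O$} if $W\cap A=O\times T$, where $O\ne X$ is open in $X$ and $T\subset(0,1)$ is an open interval. We have $H^i_c(O\times T)=H^{i-1}_c(O)$. Since $X$ is connected, $O$ has no non-empty compact open subset, and so $H^1_c(W\cap A)=0$. Moreover, an inclusion between two boxes over the same $O$ induces an isomorphism of the groups $H^2_c(W\cap A)$.

By removing closed subsets of $A$ we can shrink neighborhoods to boxes. So we may assume that $U'\subset U$ are boxes over the same set. We may also assume that every component of $U$ meets $F\times I''$, and hence meets $U'$. The first \v{C}ech cohomology of $F\times I''$ vanishes. Therefore there is a box $V_0\subset U$ containing $F\times I''$ for which $H_1(V_0)\to H_1(U)$ is zero.

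(a) The map $H_1(U\setminus A)\to H_1(U)$ is injective. So (a) holds for every $V\subset V_0$.

(b) Let $m\in U\setminus A$, and pick $m'\in U'\setminus A$ in the same component of $U$. The class of $m+m'$ comes from $H^2_c(U\cap A)=H^2_c(U'\cap A)$. Thus, $m$ is homologous in $U\setminus A$ to a $0$-chain in $U'\setminus A$, which proves (b).

(c) Let $W=V_0\cap U'$. Partition $F$ into finitely many closed sets $F^i$ so that each $F^i\times I'$ lies in one component $W^i$ of $W$. Choose disjoint open neighborhoods $V^i\subset V_0$ of the sets $F^i\times I''$. Put $V=\bigcup V^i$ and $V'=\bigcup(V^i\cap W^i)$.

Suppose that $m,m'\in V'\setminus A$ are joined in $V\setminus A$. Then they lie in the same $W^i$. So $m+m'\in H_0(W\setminus A)$ is the image of some $c\in H^2_c(W\cap A)$. As $m+m'$ vanishes in $H_0(V_0\setminus A)$, the image of $c$ in $H^2_c(V_0\cap A)$ comes from $H_1(V_0)$. Hence, $c$ vanishes in $H^2_c(U\cap A)=H^2_c(U'\cap A)$. It follows that $m+m'=0$ in $H_0(U'\setminus A)$.
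\end{proof}

A path \emph{$\delta$-follows} $x\in X$ if it stays within distance $\delta$ of $\rho_x$, starts within distance $\delta$ of $(x,t_0)$, and ends within distance $\delta$ of $(x,t_1)$.

\begin{lemma}\label{lem:follow}
For every $\eta>0$ there is $\delta>0$ with the following property. If two paths $\delta$-follow the same point $x\in X$, then their traces are odd, and they are homologous in the part of $\Sigma$ within distance $\eta$ of $\rho_x$.
\end{lemma}

\begin{proof}
Join the starting points, and the end points, by short arcs missing $\Sigma$. This gives a loop close to the arc $\rho_x$. For small $\delta$ the loop bounds a $2$-chain within distance $\eta/2$ of $\rho_x$, and we take the trace of this chain. By the compactness of $X$, one $\delta$ serves all $x$ once $\eta/2$ is relaxed to $\eta$.
\end{proof}

\section{Walls}\label{sec:walls}

In this section we fix a continuous function $\gamma:X\to\R$ whose zero set $F$ is non-empty and totally disconnected.

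Let $P\subset N$ be a connected set whose closure meets $\rho_F$. Let $\Phi$ be the set of all $x\in F$ for which $\rho_x$ meets $\overline P$. The \emph{size} of $P$ is
\[
\max\big(\diam\Phi,\ \sup\{\dist(z,\rho_x): z\in P,\ x\in\Phi\}\big).
\]
Partition $F$ into small closed sets, and take disjoint thin neighborhoods of their products with $I$. This shows the following.
\begin{equation}\label{eq:size}
\text{For every $\varepsilon>0$, $\rho_F$ has a neighborhood in which all such sets $P$ have size less than $\varepsilon$.}
\end{equation}

\subsection{Chords}

\begin{lemma}\label{lem:level}
There is a compact set $L\subset\Sigma$ with finitely many components such that
\begin{enumerate}[(i)]
\item $L\cap Y\subset Y_F$, and $L\setminus Y$ is a $1$-submanifold of $\Sigma\setminus Y$ all of whose components are homeomorphic to $\R$;
\item every continuum $C\subset X$ that meets both $\{\gamma\le-1\}$ and $\{\gamma\ge1\}$ meets $\pi(L\cap Y)$.
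\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\gamma\circ\pi|_Y$ to a continuous function $\tilde\gamma:\Sigma\to\R$. We can make it linear on the simplices of a locally finite triangulation of $\Sigma\setminus Y$, and non-zero at the vertices. Its zero set $L_0$ is then the union of $Y_F$ and a $1$-submanifold of $\Sigma\setminus Y$.

Only finitely many components of $\{\tilde\gamma<0\}$ meet the compact set $\{\tilde\gamma\le-1\}$. Let $\Theta$ be the closure of their union. Let $\Omega$ be the union of the finitely many components of $\Sigma\setminus\Theta$ that meet $\{\tilde\gamma\ge1\}$. Then $\Fr\Omega\subset L_0$, and $\Fr\Omega$ separates $\{\tilde\gamma\le-1\}$ from $\{\tilde\gamma\ge1\}$. Both $\overline\Omega$ and $\Sigma\setminus\Omega$ have finitely many components. By the Mayer--Vietoris sequence, so does their intersection $\Fr\Omega$. Let $L$ be the union of the components of $L_0$ that meet both $\Fr\Omega$ and $Y$. Then (i) holds.

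To prove (ii), let $x,y\in C$ satisfy $\gamma(x)\le-1$ and $\gamma(y)\ge1$. It suffices to show that some component of $Y_C$ meets both $Y_x$ and $Y_y$, since this component has to meet $\Fr\Omega$.

Suppose that there is no such component. Then $Y_C$ splits into two disjoint closed sets containing $Y_x$ and $Y_y$, respectively. So there is a compact subsurface $\Sigma'\subset\Sigma$ which contains $Y_x$, misses $Y_y$, and whose boundary misses $Y_C$. The intersection number of $\Sigma'$ with the arc $\{z\}\times[0,1]$ is defined for all $z\in C$, and it is locally constant in $z$. It equals $1$ for $z=x$ and $0$ for $z=y$. This contradicts the connectedness of $C$.
\end{proof}

We call the components of $L\setminus Y$ \emph{chords}. They form a locally finite family of closed subsets of $\Sigma\setminus Y$. Hence, every neighborhood of $Y_F$ contains all but finitely many chords.

Each of the two ends of a chord accumulates on a compact connected subset of $Y_F$. This set projects to a single point of $F$. We call the two ends the \emph{legs} of the chord, and the corresponding points of $F$ their \emph{feet}. The two feet may coincide.

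\subsection{Extending chords to walls}

Choose pairwise disjoint open sets
\[
U^*\supset F\times[s_0,s_1],\qquad U^0\supset F\times\{t_0\},\qquad U^1\supset F\times\{t_1\}
\]
such that $U^0\subset\Int B$ and $U^1\cap B=\emptyset$. By Lemma~\ref{lem:channel}(a) there is an open set $M\subset U^*$ with
\[
F\times J\subset M\cap A\subset X\times J
\]
such that every $1$-cycle in $M\setminus A$ bounds in $U^*\setminus A$.

For a sequence $\varepsilon_k\downarrow0$, let $U_k$, $U_k^0$ and $U_k^1$ be the open $\varepsilon_k$-neighborhoods of $\rho_F$, $F\times\{t_0\}$ and $F\times\{t_1\}$. We take $\varepsilon_1$ so small that $\overline{U_1}$ is compact, $\overline{U_1}\cap\Sigma\subset M$ and $U_1^i\subset U^i$ for $i=0,1$. By Lemma~\ref{lem:channel} we can let $\varepsilon_k$ decrease so fast that the following hold.
\begin{enumerate}[(U1)]
\item Every point of $U_{k+1}\setminus A$ lies on a path in $U_k\setminus A$ from $U^0_k$ to $U^1_k$.
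\item For $i=0,1$, two points of $U^i_{k+1}\setminus A$ that are joined in $U_{k+1}\setminus A$ are joined in $U^i_k\setminus A$.
\item Every $1$-cycle in $U_{k+1}\setminus A$ bounds in $U_k\setminus A$.
\end{enumerate}
We discard the finitely many chords that are not contained in $U_4$.

Let $\beta$ be one of the remaining chords, parametrized by $\R$. For $n\in\Z$ let $k(n)$ be the largest $k$ with $\beta([n-1,n+1])\subset U_k$. By (U1) there is a path $\ell_n$ through $\beta(n)$ in $U_{k(n)-1}\setminus A$ from $U^0_{k(n)-1}$ to $U^1_{k(n)-1}$.

Let $k=\min(k(n),k(n+1))$. The paths $\ell_n$ and $\ell_{n+1}$ are connected by $\beta$ inside $U_{k-1}\setminus A$. So by (U2) we can join their starting points in $U^0_{k-2}\setminus A$, and their end points in $U^1_{k-2}\setminus A$. By (U3) the resulting loop bounds a $2$-chain $Q_n$ in $U_{k-3}\setminus A$. We may assume that the union $R_n$ of the loop and the support of $Q_n$ is connected, since the other components carry cycles and can be dropped. The \emph{carrier} of $\beta$ is the connected set $\bigcup_n R_n$.

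Let $n\ge0$. For the leg $g$ of $\beta$ at $+\infty$ we put
\[
\ell^g_n=\ell_n,\qquad D^g_n=\sum_{m\ge n}Q_m,\qquad P^g_n=\bigcup_{m\ge n}R_m .
\]
For the leg at $-\infty$ we use $\ell_{-n}$ and the indices $m<-n$ instead. The construction has the following properties.
\begin{enumerate}[(P1)]
\item Every neighborhood of $\rho_F$ contains all but finitely many of the polyhedra $R_n$, taken over all chords and all $n$. Hence, the union $Z$ of $\rho_F$ and all the carriers is compact. Moreover, $Z\cap A=\rho_F$ and $Z\cap\Sigma\subset M$.
\item Let $a$ be the foot of $g$. The sets $P^g_n$ are connected and miss $A$. For every $\delta>0$ and all large $n$, the set $P^g_n$ lies within distance $\delta$ of $\rho_a$, and the path $\ell_n^g$ $\delta$-follows $a$.
\item The restriction of $D^g_n$ to $M\setminus A$ is a locally finite chain whose boundary is the restriction of $\ell^g_n$. The trace of $\ell^g_n$ is odd.
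\end{enumerate}
In (P2) we use~(\ref{eq:size}). In (P3) we use that $M$ misses $U^0\cup U^1$. From now on $D_n^g$ stands for the restriction to $M\setminus A$.

\paragraph{Definition of a wall.}
A \emph{wall} with legs $g$ and $h$ is a locally finite $2$-chain $D$ in $M\setminus A$, with support in $Z$, such that
\begin{enumerate}[(W1)]
\item $D=D^g_0+D^h_0$ in some neighborhood of $A\cap M$;
\item $D=\partial f$ for a locally finite $3$-chain $f$ in $M\setminus A$.
\end{enumerate}
We regard $f$ as a locally constant $\Z_2$-valued function on the complement of $D$ in $M\setminus A$, and call it a \emph{side function} of $D$. The feet of $D$ are the feet of $g$ and $h$. The sum of a wall with legs $g,h$ and a wall with legs $h,k$ is a wall with legs $g,k$.

We denote by $D[n]$ the trace of $D+D^g_n+D^h_n$. By (P1) and (W1), this is a finite $1$-chain in $(\Sigma\cap M)\setminus A$. Its boundary is the trace of $\ell^g_n+\ell^h_n$.

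\begin{lemma}\label{lem:walls}
\begin{enumerate}[(i)]
\item If $g$ and $h$ are the two legs of a chord, then $D^g_0+D^h_0$ is a wall.
\item If a locally finite $2$-cycle in $M\setminus A$ with support in $Z$ equals $D^{g_1}_0+\dots+D^{g_s}_0$ near $A\cap M$, then $s$ is even.
\item Let $f'$ be a side function of a wall $D'$. Let $g$ be a leg whose foot $a$ is not a foot of $D'$. Then $f'$ has a constant value $f'(g)$ on the intersection of $P_0^g$ with some neighborhood of $\{a\}\times J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The chain is a cycle by (P3). We have to show that it meets every loop $\lambda$ in $M\setminus A$ evenly. The loop bounds a chain $c$ in $U^*\setminus A$. For large $n$, the intersection number in question equals
\[
\lambda\cdot\sum_{-n\le m<n}Q_m\;=\;c\cdot\partial\sum_{-n\le m<n}Q_m .
\]
The last boundary consists of $\ell_{-n}$, $\ell_n$, and paths in $U^0\cup U^1$. The chain $c$ misses $U^0\cup U^1$. It is at a positive distance from $A$, so it misses $\ell_{\pm n}$ for large $n$ as well.

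(ii) Add $D_0^{g_1}+\dots+D_0^{g_s}$ to the cycle and take the trace. We obtain a finite $1$-chain whose boundary is a sum of $s$ odd $0$-chains.

(iii) Let $J_0\subset J$ be a compact interval with $Y\subset X\times J_0$. By (W1) and (P2), the set $\{a\}\times J_0$ has a neighborhood $U'\subset M$ that misses $D'$. Apply Lemma~\ref{lem:channel}(c) to $\{a\}$, $J_0\subset I$ and $U'$, and let $V,V'$ be the resulting neighborhoods. For large $n$ the connected set $P^g_n$ lies in $V\setminus A$. Shrink $V'$ so that $P^g_0\cap V'=P^g_n\cap V'$. Any two points of $P^g_0\cap V'$ are joined in $U'\setminus A$, so $f'$ is constant on this set. The set contains the trace of $\ell^g_m$ for all large $m$. Hence, the constant does not depend on $J_0$.
\end{proof}

\subsection{Cutting and pasting}

Let $D$ and $D'$ be walls without a common foot. Let $g,h$ be the legs of $D$, and let $f'$ be a side function of $D'$. For large $n$, the chain $D'[n]$ agrees with the trace of $D'$ near $D[n]$. The intersection number of $D[n]$ with $D'$ is the sum of the values of $f'$ on $\partial D[n]$. So by (P3) and Lemma~\ref{lem:walls}(iii),
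\begin{equation}\label{eq:cross}
D[n]\cdot D'[n]=f'(g)+f'(h)\qquad\text{for all large }n.
\end{equation}
We say that $D$ and $D'$ \emph{cross} if this number is $1$.

\begin{lemma}\label{lem:paste}
If $D$ and $D'$ cross, then their supports intersect. Moreover, the union of the supports contains a wall which has one leg in common with $D$ and the other leg in common with $D'$.
\end{lemma}

\begin{proof}
Let $g',h'$ be the legs of $D'$, and let $f$ be a side function of $D$. The pointwise product $ff'$ is a $3$-chain, and its boundary lies in the union of the two supports. Near $A\cap M$ the two supports are disjoint. By Lemma~\ref{lem:walls}(iii), in a neighborhood of $A\cap M$ we have
\[
\partial(ff')=f'(g)D^g_0+f'(h)D^h_0+f(g')D^{g'}_0+f(h')D^{h'}_0 .
\]
Exactly one of the first two coefficients is $1$. By Lemma~\ref{lem:walls}(ii), the same is true of the last two. Thus, $\partial(ff')$ is the desired wall.

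If the supports were disjoint, then $f'$ would be locally constant on $D$. The part of $D$ on which $f'=1$ would be a cycle with a single leg, contrary to Lemma~\ref{lem:walls}(ii).
\end{proof}

\begin{lemma}\label{lem:classes}
Every set of chords can be partitioned into classes with the following properties, where $P_S$ is the union of the carriers of the chords in a class $S$.
\begin{enumerate}[(i)]
\item $P_S$ is connected.
\item Any two legs of chords in $S$ are the legs of a wall with support in $P_S$. We call such walls the \emph{walls of $S$}.
\item Two walls of distinct classes that have no common foot do not cross.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a subset $S$ of the given set \emph{coherent} if it satisfies (i) and (ii). A single chord is coherent by Lemma~\ref{lem:walls}(i). Since walls can be added, any union of coherent sets with a common member is coherent. Hence, the maximal coherent sets form a partition. If walls of two of them crossed, then their union would be coherent by Lemma~\ref{lem:paste}.
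\end{proof}

\section{A locally connected enlargement}\label{sec:enlarge}

\paragraph{Separators.}
Choose closed sets $C_j$ and open sets $O_j$ with $\emptyset\ne C_j\subset O_j\subsetneq X$ and $\diam O_j\to0$, so that every point of $X$ lies in infinitely many $C_j$. We construct functions $\gamma_j:X\to\R$ such that $\gamma_j<-1$ on $C_j$ and $\gamma_j>1$ outside $O_j$. Their zero sets $F_j$ will be totally disconnected and pairwise disjoint.

As $\dim X=1$, there is a zero-dimensional $F_\sigma$-set $X_\sigma\subset X$ with zero-dimensional complement. By the sum theorem, $X_\sigma\cup F_1\cup\dots\cup F_{j-1}$ is zero-dimensional. Hence, some closed set $F_j$ disjoint from it separates $C_j$ from $X\setminus O_j$~\cite[Chapter~1]{E78}. We let $\gamma_j$ be a large multiple of the signed distance from $F_j$.

\paragraph{Stars.}
We apply Section~\ref{sec:walls} to $\gamma_1,\gamma_2,\ldots$ in turn. Step $j$ produces a compact set $Z_j$ with $Z_j\cap A=\rho_{F_j}$, as follows.

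Choose a neighborhood of $\rho_{F_j}$ that misses $Z_1\cup\dots\cup Z_{j-1}$ and satisfies~(\ref{eq:size}) for $\varepsilon=1/j$. We \emph{keep} those chords whose carriers are defined and lie in this neighborhood. By (P1) we keep all but finitely many chords. Let $Z_j$ be the union of $\rho_{F_j}$ and the carriers of the kept chords. The sets $Z_j$ are pairwise disjoint.

Partition the kept chords into classes by Lemma~\ref{lem:classes}, and let $r_S>0$ be the size of $P_S$. Then $r_S<1/j$. By~(\ref{eq:size}) and (P1), for every $\varepsilon>0$ only finitely many classes of this step have $r_S\ge\varepsilon$.

Consider the bipartite multigraph whose vertices are the classes and the points of $F_j$. It has one edge for every leg of a kept chord, joining the class of the chord to the foot of the leg. Take a maximal forest in this multigraph, and delete the classes that have degree one in the forest. We call the remaining classes \emph{stars}, and the remaining edges their \emph{spokes}. Thus, every spoke is a leg. Taking all the steps together, we have the following.
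\begin{enumerate}[(S1)]
\item Every star has at least two spokes, and its spokes have distinct feet. Two distinct stars have at most one foot in common.
\item The two feet of a chord kept in step $j$ are joined by a finite, possibly empty, path of spokes from step $j$.
\item For every $\varepsilon>0$ only finitely many stars $S$ have $r_S\ge\varepsilon$.
\end{enumerate}

\paragraph{Definition of $X^*$.}
For every star $S$ we add to $X$ a new point, the \emph{center} of $S$. For every spoke of $S$ we add a segment of length $r_S$ from the center to the foot of the spoke. Let $X^*$ be the resulting space, with the largest metric that does not increase distances in $X$ or along the segments.

The feet of $S$ form a set of diameter at most $r_S$. Hence, $X$ is isometrically embedded in $X^*$, and the distance from a point of a spoke to $X$ is attained along that spoke. The space $X^*$ is connected. It is one-dimensional by the sum theorem, and complete by (S3). It need not be compact, since a star can have infinitely many spokes.

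\begin{lemma}\label{lem:lc}
The space $X^*$ is locally connected.
\end{lemma}

\begin{proof}
Fix a step $j$. Let $L'$ be obtained from the set $L$ of Lemma~\ref{lem:level} by removing the chords that were not kept. Removing one chord splits a component into at most two, because each end of the chord accumulates on a connected set. So $L'$ is compact and has finitely many components. Also $L'\cap Y=L\cap Y$.

For a component $\Lambda$ of $L'$, let $W_\Lambda\subset X^*$ be the union of $\pi(\Lambda\cap Y)$ and of the paths given by (S2) for the chords in $\Lambda$. We claim that $W_\Lambda$ is connected.

Suppose that $W_\Lambda$ is split into two disjoint relatively closed sets. Both feet of a chord in $\Lambda$ lie in the same part. So we can split $\Lambda$ by assigning every point of $\Lambda\cap Y$ according to its projection, and every chord according to its feet. Both parts of $\Lambda$ are closed. Indeed, if points of distinct chords converge to $z$, then $z\in Y$, and by~(\ref{eq:size}) the feet of these chords converge to $\pi(z)$. Hence, one part of $\Lambda$ is empty, and so is the corresponding part of $W_\Lambda$. This proves the claim.

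Local connectedness is clear at the points outside $X$. Let $x\in X$ and $\varepsilon>0$. Choose $j>1/\varepsilon$ with $x\in C_j$ and $\diam O_j<\varepsilon$. Let $\gamma_j(y)<-1$. By the boundary bumping theorem, the component of $y$ in $\{\gamma_j\le1\}\subset O_j$ meets $\{\gamma_j=1\}$. By Lemma~\ref{lem:level}(ii), it meets one of the sets $W_\Lambda$.

Therefore the neighborhood $\{\gamma_j<-1\}$ of $x$ in $X$ is covered by finitely many connected subsets of the $2\varepsilon$-ball around $x$ in $X^*$. Take those among them whose closures contain $x$. The union of their closures is connected and contains a neighborhood of $x$ in $X$. Every point of $X^*$ that is close enough to $x$ is joined to this neighborhood by a short piece of a spoke. Thus, $x$ has arbitrarily small connected neighborhoods in $X^*$. As this holds at every point, $X^*$ is locally connected.
\end{proof}

\begin{lemma}\label{lem:peano}
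There is a Peano continuum $X'$ with $X\subset X'\subset X^*$.
\end{lemma}

\begin{proof}
Connected open subsets of a complete, locally connected metric space are arcwise connected~\cite[\S50]{K68}. So any two points of $X$ are joined by a path in $X^*$. Since $X$ is compact, close points are joined by uniformly small paths.

Map the Cantor set in $[0,1]$ continuously onto $X$. Extend the map over the $n$-th complementary interval by a path in $X^*$ whose diameter is within $1/n$ of the infimum. The extension is continuous, and we let $X'$ be its image.
\end{proof}

\section{Excluding the obstructions}\label{sec:obstructions}

A \emph{test graph} is a subset $G\subset X^*$ of one of two kinds. Either $G$ is a Kuratowski graph, or $G$ is homeomorphic to a Kuratowski graph with an open arc removed from the interior of an edge $e_0$. In the second case we require that the two \emph{loose ends} $y_1,y_2$ lie in $X$. We then regard the two remaining pieces of $e_0$ as one edge with four ends. Edges are closed sets, so independent edges are disjoint.

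\begin{lemma}\label{lem:drawing}
Let $G$ be a test graph and let $\eta>0$. There are odd $0$-chains $p(w)$ for the vertices and loose ends $w$, and $1$-chains $d(e)$ for the edges $e$, in general position in $\Sigma$, such that
\begin{enumerate}[(i)]
\item $\partial d(e)$ is the sum of the chains $p(w)$ over the ends $w$ of $e$;
\item the sum of $d(e)\cdot d(e')$ over all unordered pairs of independent edges is $0$;
\item $d(e)$, and $p(w)$ for every end $w$ of $e$, lie within distance $\eta+\diam e$ of $\rho_{e\cap X}$, and $p(y_i)$ lies within distance $\eta$ of $\rho_{y_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G$ meets the interior of a spoke, then a single edge of $G$ contains the whole spoke. If $G$ contains the center of a star, then it contains two, three or four of its spokes. In this proof we consider only the stars and spokes that occur in $G$.

\paragraph{Chains for the spokes.}
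For every star $S$ fix one of its spokes $g_S$. For every spoke $g$ of $S$ choose a wall $W_g$ of $S$ with legs $g_S$ and $g$, where $W_{g_S}=0$. Put $E_g=D^{g_S}_0+W_g$. The chain $E_g$ has support in $P_S$, and it agrees with $D_0^g$ near $A$ in the region where it is defined. Its boundary is the restriction of $\ell_0^{g_S}$. For two spokes $g,h$ of $S$, the sum $E_g+E_h$ is a wall of $S$ with legs $g,h$.

Let $\tau_g$ be the closure of the support of the trace of $E_g$. If $a$ is the foot of $g$, then $\tau_g$ is a compact set within distance $r_S$ of $\rho_a$, and $\tau_g\cap A\subset Y_a$.

\paragraph{Choice of the constants.}
Choose $\eta_0<\eta$ so that $\dist(\rho_{e\cap X},\rho_{e'\cap X})>3\eta_0$ for all independent edges $e,e'$. There is a positive $\eta_1<\eta_0$ such that
\begin{equation}\label{eq:far}
\dist(\tau_g,\rho_{e'\cap X})>\eta_1\quad\text{whenever the spoke $g$ lies in an edge independent of $e'$.}
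\end{equation}
Indeed, this is automatic if $r_S<\eta_0$. By (S3) only finitely many other spokes remain, and for each of them the two compact sets in~(\ref{eq:far}) are disjoint.

Let $\delta$ be given by Lemma~\ref{lem:follow} for $\eta_1$. Call a star \emph{big} if $r_S\ge\delta/8$ or if its center is a vertex of $G$. There are finitely many big stars.

\paragraph{Chains for the edges.}
For $x\in X$, let $p(x)$ be the trace of a PL path that is $\delta/4$-close to the path $t\mapsto(x,t)$, $t\in I$. For the center $c$ of a big star $S$, let $p(c)$ be the trace of $\ell_0^{g_S}$. Fix a large $n$. For every spoke $g$ of a big star, let $d_g$ be the trace of $E_g+D^g_n$. This is a finite chain, and its boundary is $p(c)$ plus the trace of $\ell^g_n$.

Let $e$ be an edge. We complete the chains $d_g$, $g\subset e$, to $d(e)$ in two steps. First, by (P2) and Lemma~\ref{lem:follow}, the trace of $\ell^g_n$ is homologous to $p(a)$ within distance $\eta_1$ of $\rho_a$, where $a$ is the foot of $g$.

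Second, after we remove the open spokes and the centers of the big stars from $e$, we are left with finitely many arcs and points, whose ends lie in $X$. The spokes in these arcs are shorter than $\delta/8$. Hence, the ends of each arc are joined by a finite sequence of points of $e\cap X$ with steps shorter than $\delta/2$. For consecutive points $x,y$ of this sequence, $p(x)$ and $p(y)$ are homologous within distance $\eta_1$ of $\rho_x$.

Adding up these homologies we obtain a chain $d^0(e)$ within distance $\eta_1$ of $\rho_{e\cap X}$ such that
\[
d(e)=d^0(e)+\sum_{g\subset e}d_g
\]
satisfies (i). The sum is over the spokes of big stars. Property (iii) holds because $r_S\le\diam e$ whenever $e$ contains a spoke of $S$. A small perturbation puts the chains in general position. It does not affect the disjointness statements and the intersection numbers used below.

\paragraph{Counting intersections.}
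Let $e,e'$ be independent. The chains $d^0(e)$ and $d^0(e')$ are disjoint. For $g\subset e$ with foot $a$, the chain $d_g$ lies in the union of $\tau_g$ and the $\eta_1$-neighborhood of $\rho_a$. So it misses $d^0(e')$ by~(\ref{eq:far}).

Hence, the sum in (ii) is the sum of $d_g\cdot d_{g'}$ over the pairs of spokes of big stars that lie in independent edges. Two such spokes belong to distinct stars. Fix two big stars $S\neq S'$, and let $T$ be the set of these pairs $(g,g')$ with $g$ in $S$ and $g'$ in $S'$. We show that $T$ contributes zero. If $S$ and $S'$ come from different steps, this holds because the sets $Z_j$ are disjoint. So assume that they come from the same step.

Every $g'$ occurs in an even number of pairs of $T$. If the center of $S$ is not a vertex, this is because both spokes of $S$ lie in the same edge. If it is a vertex, this is because $0$ or $2$ of the edges at a vertex are independent of a given edge. Symmetrically, every $g$ occurs in an even number of pairs of $T$.

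By (S1), at most one pair consisting of a spoke of $S$ and a spoke of $S'$ has a common foot. Such a pair is not in $T$. Choose spokes $h$ of $S$ and $h'$ of $S'$, neither of which belongs to this exceptional pair. By the parities just established,
\[
\sum_{(g,g')\in T}d_g\cdot d_{g'}=\sum_{\substack{(g,g')\in T\\ g\ne h,\ g'\ne h'}}(d_g+d_h)\cdot(d_{g'}+d_{h'}).
\]
In every term on the right we have $d_g+d_h=D[n]$ and $d_{g'}+d_{h'}=D'[n]$, where $D=E_g+E_h$ is a wall of $S$ and $D'=E_{g'}+E_{h'}$ is a wall of $S'$. By the choice of $h$ and $h'$, these walls have no common foot. They do not cross by Lemma~\ref{lem:classes}(iii). Since $n$ is large, every term vanishes by~(\ref{eq:cross}).
\end{proof}

\begin{lemma}\label{lem:exclude}
\begin{enumerate}[(i)]
\item If $\Sigma$ is a sphere, then $X^*$ contains no Kuratowski graph.
\item Every point of $X^*$ has a neighborhood that contains no Kuratowski graph.
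\item $X^*$ contains no Claytor curve.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemmas~\ref{lem:HT} and~\ref{lem:drawing}.

A point outside $X$ has a neighborhood without simple closed curves. So in (ii) we only have to consider points $x\in X$, and in (iii) the limit point $x$ of the blocks lies in $X$. The set $Y_x$ is a compact subset of an arc, and its components are arcs and points. By Moore's decomposition theorem, $Y_x$ has arbitrarily small neighborhoods $\Delta\subset\Sigma$ that are finite unions of disjoint closed discs. Such a set $\Delta$ embeds in $S^2$ with connected complement.

(ii) Suppose that a Kuratowski graph lies close enough to $x$. For small $\eta$ all the chains given by Lemma~\ref{lem:drawing} lie in $\Delta$. This contradicts Lemma~\ref{lem:HT}.

(iii) Suppose that $X^*$ contains a Claytor curve with blocks $G_m$ converging to $x$, and with the arc $\alpha$ attached at $x$.

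We first arrange that the other end $y_2$ of $\alpha$ lies in $X$. If $\alpha$ meets $X\setminus\{x\}$, we shorten it. Otherwise $x$ is a foot of some star, and by (S1) we can replace $\alpha$ by two spokes of this star. For large $m_0$ the union of the blocks $G_m$, $m\ge m_0$, misses the new arc. Indeed, this union lies close to $x$ and has no end points, so it can meet an open spoke only by containing it. We discard the blocks with $m<m_0$.

The block $G_{m_0}$ contains a simple closed curve, and hence a point $y_1\in X$. Choose $\Delta$ disjoint from $Y_{y_1}\cup Y_{y_2}$, and let $m$ be large. Let $G$ be the union of $G_m$, an arc from $a_m$ to $y_1$ in the earlier blocks, and an arc from $a'_m$ through the later blocks and along $\alpha$ to $y_2$. Then $G$ is a test graph, and all its edges except $e_0$ lie in $G_m$.

Apply Lemma~\ref{lem:drawing} with small $\eta$. The chains of all the vertices, and of all the edges except $e_0$, lie in the interior of $\Delta$. The chains $p(y_1)$ and $p(y_2)$ lie outside $\Delta$. So the part of $d(e_0)$ in $\Delta$ has an even number of ends on $\partial\Delta$. Embed $\Delta$ in $S^2$, and join these ends by a chain outside $\Delta$. The sum in Lemma~\ref{lem:drawing}(ii) does not change, and we again contradict Lemma~\ref{lem:HT}.
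\end{proof}

\section{Proofs of the theorems and corollaries}\label{sec:corollaries}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Curves.}
Let $X$ be a curve, and let $X'$ be the Peano continuum from Lemma~\ref{lem:peano}. If $\Sigma$ is a sphere, then $X'$ embeds in $S^2$ by Lemma~\ref{lem:exclude} and Theorem~\ref{thm:claytor}.

In general, every point of $X'$ has arbitrarily small neighborhoods that are Peano continua. By Lemma~\ref{lem:exclude}(ii),(iii) and Theorem~\ref{thm:claytor}, the small ones embed in $S^2$. Being one-dimensional, they embed in the plane. By Theorem~\ref{thm:bajguz}, $X'$ embeds in a closed surface.

\paragraph{Arbitrary continua.}
Let $O$ be the set of points of $X$ that have an open neighborhood homeomorphic to $\R^2$, and let $X_1=X\setminus O$. We claim that $\dim X_1\le1$.

Suppose not. Then $\dim(X_1\times[0,1])\ge3$ by a theorem of Hurewicz~\cite{H35}, so $X_1\times[0,1]$ has an interior point in $N$. Hence, some point of $X_1$ has an open neighborhood $W$ in $X$ such that $W\times\R$ is a $3$-manifold. A space $W$ with this property is a $2$-manifold, see~\cite{Y50} or~\cite[Section~V.16]{B97}. This contradicts the definition of $X_1$.

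Take a locally finite triangulation of $O$ whose triangles form a null sequence. Turn every triangle into a Sierpi\'nski carpet by removing open discs from its interior. We call these discs \emph{holes}. What remains of $X$ is a continuum $X_0$, and it is a curve by the sum theorem. The holes form a null sequence. The boundary $\Gamma$ of a hole is nowhere dense in $X_0$ and does not separate $X_0$ locally. In particular, $X_0\setminus\Gamma$ is connected.

By the case of curves, there is an embedding $\varphi$ of $X_0$ in a closed surface, and in $S^2$ if $\Sigma$ is a sphere. We arrange that every curve $\varphi(\Gamma)$ bounds a disc whose interior misses $\varphi(X_0)$. All but finitely many of these curves bound small discs, which cannot contain the connected set $\varphi(X_0\setminus\Gamma)$. On the sphere, each of the remaining curves bounds a suitable disc as well, again because $X_0\setminus\Gamma$ is connected.

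On another surface we cut along the finitely many remaining curves. As $\Gamma$ does not separate $X_0$ locally, $\varphi(X_0)$ approaches $\varphi(\Gamma)$ from one side only. Thus, $\varphi$ lifts to the cut surface, and $\Gamma$ goes to a boundary circle. We cap off the boundary circles with discs.

The interiors of the discs we have found are distinct components of the complement of $\varphi(X_0)$, and they form a null sequence. Hence, we can extend $\varphi$ over the holes to an embedding of $X$. \qed

\subsection{Cones, products and suspensions}

By adding a collar we may assume that the $3$-manifolds below have no boundary.

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Suppose that the cone over $X$ lies in a $3$-manifold. Let $B$ be a PL ball which contains the vertex in its interior and misses $X\times\{1\}$. For small $t>0$ we have $X\times\{t\}\subset\Int B$. Apply Theorem~\ref{thm:main} to $X\times[t,1]$. Conversely, the cone over a subset of $S^2$ lies in the unit ball.
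\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Apply Theorem~\ref{thm:main}, taking for $B$ a small compact manifold neighborhood of $X\times\{0\}$. For the converse, multiply the surface by $\R$.
\end{proof}

\begin{corollary}
The suspension of a continuum $X$ embeds in $S^3$ if and only if $X$ embeds in $S^2$. It embeds in $\R^3$ if and only if $X$ embeds in the plane.
\end{corollary}

\begin{proof}
The suspension contains the cone, so Theorem~\ref{thm:cone} applies. The suspension of $X\subset S^2$ lies in $S^3$, and it is a proper subset of $S^3$ exactly when $X\ne S^2$.
\end{proof}

\begin{corollary}
Let $X$ be a continuum with $\check H^1(X;\Z_2)=0$, for example a tree-like continuum. Then $X\times[0,1]$ embeds in a $3$-manifold if and only if $X$ embeds in $S^2$.
\end{corollary}

\begin{proof}
Suppose that $X\times[0,1]$ embeds in a $3$-manifold. By Theorem~\ref{thm:product}, $X$ lies in a closed surface. By the continuity of \v{C}ech cohomology, $X$ has a connected compact surface neighborhood whose $1$-cycles all bound in the closed surface. The intersection form of this neighborhood vanishes, so the neighborhood embeds in $S^2$. The converse is obvious.
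\end{proof}

\section{Open problems}

We do not know whether local connectedness can also be dropped from the results of~\cite{C85,RRZZ08} for $k\ge2$. That is, does a continuum embed in $S^2$ if its $k$-fold cone embeds in $\R^{k+2}$? Our proof uses the connectedness of $X$ in Lemmas~\ref{lem:channel} and~\ref{lem:lc}, and it would be interesting to extend Theorem~\ref{thm:cone} to all compact metric spaces. Finally, can the surface in Theorem~\ref{thm:product} be chosen orientable when the $3$-manifold is $\R^3$?

\end{document}
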